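\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\newcommand{\dbar}{\bar\partial}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\I}{\mathfrak{Im}\,}
\newcommand{\R}{\mathfrak{Re}\,}

\begin{document}
\title[Complex $G$-manifolds with compact quotient]{Holomorphic convexity of complex $G$-manifolds with compact quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that a simply connected K\"ahler manifold on which a connected Lie group acts by holomorphic isometries with compact quotient is biholomorphic to the product of a homogeneous bounded domain, a space $\CC^k$ and a compact manifold. This extends the Dorfmeister--Nakajima theorem from transitive to cocompact actions. We also prove that a strongly pseudoconvex $G$-bundle with compact base is Stein whenever $G$ is unimodular and of positive dimension. Without unimodularity, the Levi problem for such bundles has a negative answer. \end{abstract}

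\maketitle

\section{Introduction}

Let $G$ be a Lie group acting properly, by biholomorphisms and with compact quotient, on a complex manifold which may have a boundary. Suppose first that $G$ is trivial and the boundary is strongly pseudoconvex. Grauert's solution of the Levi problem \cite{Gr1} then says that the manifold is holomorphically convex, and Stein unless it contains a compact analytic set of positive dimension.

For noncompact $G$, attention has centered on the Bergman space $L^2\OO$ and its unitary representation. For free actions, this space is shown to be large in \cite{GHS} when $G$ is discrete (see also \cite{Br}). For unimodular $G$ the same is done in \cite{P2} under a local hypothesis called amenability, which is verified for thickened Grauert tubes in \cite{DP1} and in the presence of a complex-tangential boundary orbit in \cite{DP2}. These works do not decide whether the manifold is holomorphically convex.

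The counterparts of Grauert's compact analytic sets are the complex $G$-spaces with compact quotient and no boundary. Such spaces also carry the classical holomorphic representations of Borel--Weil, Harish-Chandra and Fock. We first determine them in the K\"ahler case. We then show that they never occur inside the manifolds of \cite{P2, DP1}. The main theorem is

\begin{theorem}\label{main} Let a connected Lie group $G$ act properly and cocompactly, by holomorphic isometries, on a connected K\"ahler manifold $X$ with $H^1(X,\RR)=0$. Let $K\subset G$ be a maximal compact subgroup. Then $G/K$ has an invariant K\"ahler structure for which there is an equivariant holomorphic fiber bundle $X\to G/K$ with compact connected fiber $F$. Moreover, there is a biholomorphism
\[X\cong D\times\CC^k\times F,\]
where $D$ is a homogeneous bounded domain. In particular, $X$ is holomorphically convex.\end{theorem}

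\begin{corollary}\label{rep} In this situation, let $\mathcal E\to X$ be an equivariant Hermitian holomorphic vector bundle. The representation of $G$ in $L^2\OO(X,\mathcal E)$ is equivalent to the one in the Bergman space of the bundle $G\times_KH^0(F,\mathcal E)$ over $G/K$. It is a finite direct sum of irreducible representations.\end{corollary}

The proof also gives a statement with no topological hypothesis.

\begin{corollary}\label{dom} A bounded domain in $\CC^n$ on which a connected group of automorphisms acts cocompactly is homogeneous.\end{corollary}

\begin{rem} No unimodularity, lattice or curvature condition is imposed in Theorem \ref{main}. The transitive case is the simply connected case of the fundamental conjecture of Vinberg and Gindikin \cite{VG}, proved by Dorfmeister and Nakajima \cite{DN}. We use their theorem, but only to identify the homogeneous base. Related splitting results are those of Nadel and S.~Frankel \cite{N, SF} for universal covers of compact manifolds with ample canonical bundle, and those of \cite{BL, MW} for Einstein metrics.\end{rem}

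Now let $M$ be a connected complex manifold of dimension $n\ge2$ with nonempty, smooth, strongly pseudoconvex boundary $bM$. We call $M$ a {\it strongly pseudoconvex $G$-bundle} if $G$ acts freely, properly and by biholomorphisms on a complex neighborhood of $\bar M$, preserving $M$, and $\bar M/G$ is compact. The space $L^2\OO(M)$ is formed with an invariant Hermitian metric on this neighborhood.

\begin{theorem}\label{stein} If $G$ is unimodular and $\dim G>0$, then every strongly pseudoconvex $G$-bundle $M$ is Stein, and the functions in $L^2\OO(M)$ give local coordinates at each of its points.\end{theorem}

\begin{rem} Without unimodularity, the Bergman space of a Stein $G$-bundle can vanish, \cite{GHS}. In Sect.\ \ref{ex} we show that the Levi problem itself can then fail: every holomorphic function may extend across every boundary point.\end{rem}

We prove Theorem \ref{main} by removing the minimal ideals of a solvable subgroup one at a time, as in the homogeneous theory \cite{VG}. That theory works in the Lie algebra, which no longer determines $X$. In its place we use K\"ahler reduction \cite{GS}, controlled by Kiselman's partial Legendre transform \cite{Ki}. The key step is Prop.\ \ref{nozero}. For Theorem \ref{stein} we combine the $G$-Fredholm property of \cite{P1} with a blow-up and Stokes' formula. The two proofs are independent.

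\section{Preliminaries}

\subsection{Hamiltonian actions} We write $d^cu=-du\circ J$ and identify elements of a Lie algebra with the vector fields that they induce. A {\it Hamiltonian} of a holomorphic Killing field $\xi$ on a connected K\"ahler manifold $(X,\omega)$ is a function $\mu^\xi$ with $d\mu^\xi=\omega(\xi,\cdot)$, that is, $\nabla\mu^\xi=J\xi$. An action of a connected group $G$ by holomorphic isometries is {\it Hamiltonian} if every $\xi\in\mathfrak g$ has a Hamiltonian. This is automatic if $H^1(X,\RR)=0$.

Given an ideal $\mathfrak a\subset\mathfrak g$, a choice of Hamiltonians linear in $\xi\in\mathfrak a$ defines a map $\mu:X\to\mathfrak a^*$. It is equivariant for an affine action of $G$ whose linear part is the coadjoint action. If $[\xi,\eta]=0$, then $\omega(\xi,\eta)$ is constant.

Under a cocompact action, invariant metrics are complete and invariant continuous functions are bounded. Positive constants arising in this way are all denoted by $C$.

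\subsection{Lie groups and homogeneous spaces} A simply connected solvable Lie group is contractible and has no nontrivial compact subgroup. Its connected Lie subgroups are closed and simply connected, and its quotients by connected normal subgroups are simply connected. We will also use two theorems.
\begin{enumerate}
\item (Abels \cite{A}.) If a connected group $G$ with maximal compact subgroup $K$ acts properly on a manifold $X$, then $X=G\times_KN$ for a closed $K$-invariant submanifold $N$. The inclusion of this {\it slice} is a homotopy equivalence, and $N$ is compact if $X/G$ is.
\item (Dorfmeister--Nakajima \cite{DN}.) A contractible homogeneous K\"ahler manifold is biholomorphic to $D\times\CC^k$, with $D$ a homogeneous bounded domain.
\end{enumerate}

\subsection{The $G$-dimension}\label{gdim} Let $G$ be unimodular. We refer to \cite{P1} for the dimension $\dim_G$ of closed invariant subspaces of $L^2(G)\otimes\mathcal H$. It is additive. Under a bounded equivariant map, the closure of the image has at most the dimension of the source, with equality if the map is injective. For a space with a smooth reproducing kernel on a principal $G$-bundle, $\dim_G$ is the integral over the base of the kernel on the diagonal.

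If $W\subset L^2(G)$ has finite $G$-dimension $d$, the projection onto $W$ is convolution with a function of $L^2$ norm $\sqrt d$. Hence
\begin{equation}\label{unc}\|u\|_\infty\le\sqrt d\,\|u\|_2\qquad(u\in W).\end{equation}
Finally, on a strongly pseudoconvex $G$-bundle, the spectral subspace for $[0,1]$ of the $\dbar$-Neumann Laplacian on $(0,1)$-forms has finite $G$-dimension, \cite[\S\S4, 6]{P1}.

\section{Reduction along a normal flow}\label{red}

In this section $X$ is a connected K\"ahler manifold, $\xi$ is a holomorphic Killing field generating a proper action of $\RR$, and $\mu$ is a Hamiltonian of $\xi$. We fix a cocompact group $H$ of holomorphic isometries, not necessarily connected, such that
\begin{equation}\label{aff}\mu(hx)=\chi(h)\mu(x)+b(h),\qquad \chi(h)>0\qquad(h\in H).\end{equation}
The function $\lambda=|\xi|=|\nabla\mu|$ has no zeros and satisfies $\lambda(hx)=\chi(h)\lambda(x)$. Therefore $|d\log\lambda|\le C$, and the unit field $J\xi/\lambda$ is $H$-invariant. Its flow $\sigma_s$ is complete and has Lipschitz constant at most $e^{C|s|}$. We call the orbits of this flow {\it trajectories}. If $v$ is the time parameter of $J\xi$, then along a trajectory
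\begin{equation}\label{ode}d\mu=\lambda\,ds,\qquad dv=\lambda^{-1}ds.\end{equation}

\subsection{The Legendre transform} Let $U$ be a small ball in a complex hypersurface transverse to $\xi$. For $y\in U$, let $(\phi_-(y),\phi_+(y))$ be the maximal interval of existence of the integral curve of $J\xi$ from $y$. With $w=u+iv$, the map
\[(y,w)\longmapsto\exp(u\xi)\exp(vJ\xi)\,y,\qquad \phi_-(y)<v<\phi_+(y),\]
is a local biholomorphism into $X$. Choose a potential $\psi$ of $\omega|_U$ and put
\[\Phi(y,v)=\psi(y)+\int_0^v\mu(y,v')\,dv'.\]
Then $dd^c\Phi=\omega$. Indeed, both forms contract with $\xi$ to $d\mu$, so their difference is a closed $(1,1)$-form annihilated by $\xi$ and $J\xi$, and it vanishes on $U$. For $c\in\RR$ define
\[\Phi_c(y)=\inf_v\,(\Phi(y,v)-cv).\]

\begin{lemma}\label{leg} {\rm (a)} The function $\Phi_c$ is plurisubharmonic or identically $-\infty$. It equals $-\infty$ exactly at the points whose trajectory misses $\mu^{-1}(c)$.

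{\rm (b)} If $\mu\to+\infty$ along each trajectory through $U$ as $s\to+\infty$, then $\phi_+$ is plurisuperharmonic or identically $+\infty$. The same holds for $-\phi_-$ if $\mu\to-\infty$ as $s\to-\infty$.\end{lemma}
\begin{proof} Suppose that the trajectory of $y$ meets $\mu^{-1}(c)$, at time $v_c(y)$. This is an open condition, and $v_c(y)$ is a nondegenerate minimum point of the convex function $\Phi(y,v)-cv$. So $\Phi_c$ is smooth near $y$, and it is plurisubharmonic there by the minimum principle \cite{Ki}, applied in a product neighborhood.

Suppose instead that $\mu<c$ on the trajectory. Then
\[c-\mu(\sigma_sy)\ge\int_s^{s+1}\lambda\,ds'\ge C^{-1}\lambda(\sigma_sy).\]
By \eqref{ode}, $\int_0^{\phi_+}(c-\mu)\,dv=\infty$, and so $\Phi_c(y)=-\infty$. The case $\mu>c$ is symmetric. As an infimum of continuous functions, $\Phi_c$ is upper semicontinuous, and (a) follows.

Part (b) is local. We may assume that all trajectories meet a level $\mu=a$ and, after adding a constant to $\psi$, that $\Phi_a\ge0$. Since $\partial\Phi_c/\partial c=-v_c$, for $c>a$ we have
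\[-\frac{\Phi_c}{c-a}=\frac1{c-a}\int_a^cv_{c'}\,dc'-\frac{\Phi_a}{c-a}.\]
These plurisuperharmonic functions increase to $\phi_+$ as $c\to\infty$. For $\phi_-$, replace $\xi$ by $-\xi$.\end{proof}

\subsection{The range of the Hamiltonian}

\begin{prop}\label{nozero} If $b\equiv0$ in \eqref{aff}, then $\mu$ has no zeros. If the sign of $\xi$ is chosen so that $\mu>0$, then $\mu$ maps every trajectory onto $(0,\infty)$, and $\phi_-\equiv-\infty$.\end{prop}
\begin{proof} The function $\mu/\lambda$ is invariant, so $|\mu|\le C\lambda$. Assume that $\Sigma=\mu^{-1}(0)$ is not empty, and let $X_0\cong\Sigma\times\RR$ be the open set swept out by the trajectories through $\Sigma$. The parameter $s$ is a continuous, invariant and unbounded function on $X_0$. Hence $P=X\setminus X_0$ is not empty. The closed set $P$ is invariant under $H$ and $\sigma_s$, and $\dist(\Sigma,P)>0$ by cocompactness.

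Let $x\in\Sigma$. We have $|\mu(\sigma_{\pm1}x)|\ge C^{-1}\lambda(x)$, and $|\mu|$ grows with $|s|$ at the rate $\lambda\ge C^{-1}|\mu|$. Thus
\begin{equation}\label{grow}\lambda(\sigma_sx)\ge C^{-1}e^{|s|/C}\lambda(x)\qquad(s\in\RR).\end{equation}
It follows that $\mu\to\pm\infty$ at the two ends of each trajectory in $X_0$, and that the total time
\[W=\phi_+-\phi_-=\int_{-\infty}^\infty\lambda^{-1}ds\]
is finite. By Lemma \ref{leg}(b), $W$ is a plurisuperharmonic function on $X_0$.

Let $z=\sigma_sx$. Since $W(z)=W(x)\ge C^{-1}\lambda(x)^{-1}$, inequality \eqref{grow} gives $W(z)\lambda(z)\ge C^{-1}e^{|s|/C}$. The Lipschitz bound on the flow gives $\dist(\Sigma,P)\le e^{C|s|}\dist(z,P)$. Hence, for some $a>0$,
\[W\lambda\ge C^{-1}\dist(\cdot,P)^{-a}\quad\text{on }X_0.\]
Setting $W=+\infty$ on $P$, we obtain a plurisuperharmonic function on $X$ which is not identically infinite. Its means over coordinate spheres of radius $r$ about a point of $P$ are concave in $\log r$, so they are $O(\log(1/r))$. But they are at least a positive multiple of $r^{-a}$, a contradiction.

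So we may take $\mu>0$, and then $C^{-1}\lambda\le\mu\le C\lambda$. By \eqref{ode}, $d\log\mu/ds\ge C^{-1}$, which gives the range of $\mu$. Also $\lambda\to0$ as $s\to-\infty$, which gives $\phi_-=-\infty$.\end{proof}

\begin{prop}\label{trans} If $H$ contains a flow $\exp(t\eta)$ with $\mu\circ\exp(t\eta)=\mu+t$, then $\mu$ maps every trajectory onto $\RR$.\end{prop}
\begin{proof} Let $P_c$ be the closed set of points whose trajectory misses $\mu^{-1}(c)$. Suppose that $\mu<c$ on the trajectory of $x$; the other case is symmetric. The curve $x_t=\exp(t\eta)x$ lies in $P_c$ for $t\le0$, but not for $t=c-\mu(x)$. Let $t_0$ be maximal such that $x_t\in P_c$ for all $t\le t_0$.

Since $\eta$ is holomorphic, the curve extends holomorphically to a disc about $t_0$. By Lemma \ref{leg}(a), the preimage of $P_c$ in a small such disc is either polar or the whole disc. It contains a real segment, so it is the whole disc. This contradicts the choice of $t_0$.\end{proof}

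\subsection{Lifting compact submanifolds} Assume the hypothesis of Prop.\ \ref{nozero} or of Prop.\ \ref{trans}, and let $c\in\mu(X)$. The reduction $Y=\mu^{-1}(c)/\exp(\RR\xi)$ is a K\"ahler manifold \cite{GS}. Its tangent spaces, with their Hermitian structures, are the orthogonal complements of $\CC\xi$. Every trajectory meets $\mu^{-1}(c)$ exactly once, so we have a projection $\pi:X\to Y$.

\begin{prop}\label{lift} The map $\pi$ is a holomorphic submersion and a homotopy equivalence, and $\pi^*[\omega_Y]=[\omega]$. It has a holomorphic section over every compact connected complex submanifold $F\subset Y$ with $H^1(F,\OO)=0$. If the normal bundle of $F$ in $Y$ is trivial, then so is that of the section in $X$.\end{prop}
\begin{proof} The differential of $\pi$ is complex linear along $\mu^{-1}(c)$, and $\pi$ is invariant under the holomorphic local flow of $J\xi$. So $\pi$ is holomorphic. Since $X\cong\mu^{-1}(c)\times\RR$ and $\pi^*\omega_Y=\omega$ on $\mu^{-1}(c)$, the topological assertions hold.

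The coordinates $(y,w)$ belonging to two local sections differ by $w\mapsto w+g(y)$, with $g$ holomorphic. Over $F$ this cocycle is a coboundary. Hence
\[\pi^{-1}(F)\cong\{(y,w)\in F\times\CC:\phi_-(y)<\I w<\phi_+(y)\},\]
where $\phi_\pm$ differ from the local functions of the same name by pluriharmonic terms. By Lemma \ref{leg}(b) and Prop.\ \ref{nozero}, each of $\phi_+$ and $-\phi_-$ is plurisuperharmonic or identically infinite on $F$. Both are therefore constant, and a constant value of $w$ gives a section. Its normal bundle is an extension of that of $F$ by the trivial bundle $\CC\xi$. An extension of trivial bundles splits because $H^1(F,\OO)=0$.\end{proof}

\section{K\"ahler manifolds with compact quotient}

\subsection{Solvable groups}

\begin{prop}\label{tower} Let a simply connected solvable group $S$ have a proper, cocompact, Hamiltonian action on a connected K\"ahler manifold $X$. Then there are a compact K\"ahler manifold $F$, with
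\[\dim_\RR F=\dim_\RR X-\dim S,\]
and a homotopy equivalence $j:F\to X$ such that $j^*[\omega]$ is a K\"ahler class. If $H^1(X,\RR)=0$, we can take for $j$ a holomorphic embedding with trivial normal bundle.\end{prop}
\begin{proof} We use induction on $\dim S$. If $S$ is trivial, take $F=X$. Otherwise let $\mathfrak a$ be a minimal nonzero ideal, $A=\exp\mathfrak a$, and $\mu:X\to\mathfrak a^*$ as above. The ideal is abelian. By Lie's theorem we can identify $\mathfrak a^*$ with $\RR$ or $\CC$ so that the coadjoint action is multiplication by a character $\chi$, which in the second case is not real-valued.

Consider the image of $\mathfrak s$ in the Lie algebra of affine maps of $\mathfrak a^*$. The translations in it form an invariant subspace. So either all translations occur, or none does. In the latter case the image is abelian and $S$ has a fixed point, which we normalize to be $0$.

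{\it Case 1: $\dim\mathfrak a=1$.} Sect.\ \ref{red} applies with $H=S$. If translations occur, then $\mu(X)=\RR$. If not, then $\mu(X)=(0,\infty)$ up to sign by Prop.\ \ref{nozero}, and $\chi\not\equiv1$ since $\mu$ is unbounded. Either way $S$ is transitive on $\mu(X)$, and Prop.\ \ref{lift} applies to $\pi:X\to Y=\mu^{-1}(c)/A$.

{\it Case 2: $\dim\mathfrak a=2$ and $\omega(\mathfrak a,\mathfrak a)=0$.} The group $H=\chi^{-1}(\RR_+)$ is cocompact in $S$, and it satisfies \eqref{aff} for each $\mu^\xi$ with $0\ne\xi\in\mathfrak a$. If $S$ fixed $0$, none of these functions would have a zero, by Prop.\ \ref{nozero}. This is absurd, as $\mu^\xi(x)$ is linear in $\xi$. So all translations occur, and they are induced by flows in $H$.

Choose a basis $\xi_1,\xi_2$ of $\mathfrak a$ and reduce by $\xi_1$ at level $0$. The field $\xi_2$ and its Hamiltonian descend to the reduction. The stabilizer in $H$ of $\{\mu^{\xi_1}=0\}$ acts cocompactly on the reduction and contains a flow translating $\mu^{\xi_2}$. We can thus reduce again. The composite $\pi:X\to Y=\mu^{-1}(c)/A$, with $c=0$, has all the properties listed in Prop.\ \ref{lift}.

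In both cases the tangent spaces of $Y$ are the orthogonal complements of $\mathfrak a+J\mathfrak a$. Hence the stabilizer $S_c$ of $c$ acts on $Y$ by holomorphic isometries. It is connected, because $S/S_c=\mu(X)$ is contractible. So $S'=S_c/A$ is simply connected and solvable, of dimension $\dim S-2\dim\mathfrak a$.

The action of $S'$ on $Y$ is proper, and cocompact since $Y/S'=X/S$. It is Hamiltonian. Indeed, for $\zeta\in\mathfrak s_c$ and $\xi\in\mathfrak a$ we have $d\mu^\zeta(\xi)=-d\mu^\xi(\zeta)=0$ on $\mu^{-1}(c)$, so $\mu^\zeta$ descends to $Y$. Now apply the induction hypothesis to $Y$ and use Prop.\ \ref{lift}. Note that $H^1(X,\RR)=0$ implies $H^1(F,\OO)=0$, by Hodge theory on $F$.

{\it Case 3: $\dim\mathfrak a=2$ and $\omega(\mathfrak a,\mathfrak a)\ne0$.} Here $\omega$ restricts to a constant, invariant area form on $\mathfrak a$, so $S$ acts on $\mathfrak a$ by rotations. Give $\mathfrak a$ the rotation-invariant flat K\"ahler structure whose form is the negative of this area form. Let $S^+=\mathfrak a\rtimes S$ act on $X\times\mathfrak a$ by
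\[(a,s)(x,z)=(sx,\mathrm{Ad}(s)z+a).\]
This action is proper, cocompact and Hamiltonian. The diagonal copy of $\mathfrak a$ is a minimal ideal of $\mathfrak s^+$ on which the K\"ahler form vanishes. Case 2 reduces $S^+$ to a group of dimension $\dim S-2$, so the proposition holds for $X\times\mathfrak a$.

It then holds for $X$ by projection. For the last assertion, a compact connected complex submanifold of $X\times\mathfrak a$ lies in some $X\times\{z\}$, and on it a direct summand of a trivial bundle is trivial.\end{proof}

\subsection{A cocompact solvable subgroup} Groups such as the universal cover of $SL_2(\RR)$ have no connected cocompact solvable subgroup. The next lemma excludes them.

\begin{lemma}\label{sub} Let a connected group $G$ have a proper, cocompact, Hamiltonian action on a connected K\"ahler manifold $X$. If the center of $G$ contains no circle, then $G$ has a closed, cocompact, simply connected solvable subgroup.\end{lemma}
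\begin{proof} Let $R$ be the radical and $\mathcal N$ the nilradical of $G$. The maximal compact subgroup of $\mathcal N$ is a torus which is normal, hence central, in $G$. So $\mathcal N$ is simply connected.

Suppose first that $G/R$ has finite center. Its Iwasawa subgroup $A_0N_0$ is then cocompact. Since $R/\mathcal N$ is central in $G/\mathcal N$, the preimage of $A_0N_0$ in $G/\mathcal N$ is isomorphic to $(R/\mathcal N)\times A_0N_0$. Replace the first factor by a closed cocompact vector subgroup. The preimage in $G$ of the resulting group is the subgroup we want.

It remains to show that the center of $G/R$ is finite. Suppose not, and let $L\subset G$ be a Levi subgroup. The linear semisimple group $\mathrm{Ad}_G(L)$ has finite center. We can therefore choose a nontrivial free abelian group $Z\subset L$, central in $G$, which maps isomorphically onto a subgroup of finite index in the center of $G/R$. It is discrete and acts freely on $X$.

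By Whitehead's lemma, the affine action of $L$ on $\mathfrak g^*$ has a fixed point. As $Z$ has trivial linear part, it acts trivially on $\mathfrak g^*$. So $\hat G=G/Z$ has a proper, cocompact, Hamiltonian action on $\hat X=X/Z$. The radical of $\hat G$ is isomorphic to $R$, and its semisimple quotient has finite center. The previous case and Prop.\ \ref{tower} therefore apply to $\hat G$, and give a homotopy equivalence $F\to\hat X$.

Let $\hat K\subset\hat G$ be maximal compact and let $N$ be a slice. The closed manifolds $N$ and $F$ are homotopy equivalent, so they have the same dimension $2f$, and $[\omega]^f\ne0$ on $N$.

The monodromy $\pi_1(\hat K)=\pi_1(\hat G)\to Z$ is onto, and every class in $\pi_1(\hat K)$ is represented by a homomorphism $S^1\to\hat K$. Choose one with nontrivial monodromy, and let $\zeta$ be its generator. A homomorphism $Z\to\RR$ which is nonzero on this monodromy gives a class in $H^1(\hat X,\RR)$. Represent it by an $S^1$-invariant closed form $\alpha$. Then $\alpha(\zeta)$ is a nonzero constant. Contracting the identity $\alpha\wedge\omega^f=0$ on $N$ with $\zeta$, we find
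\[\alpha(\zeta)\,\omega^f=f\,\alpha\wedge d\mu^\zeta\wedge\omega^{f-1}.\]
The right side is exact, a contradiction.\end{proof}

\subsection{Proof of Theorem \ref{main}} It suffices to construct an equivariant holomorphic map $\pi:X\to B=G/K$, for some invariant K\"ahler structure on $B$. Such a map is a submersion. Its fiber $F$ is compact by cocompactness, and connected since $B$ is contractible. All fibers are biholomorphic, so $\pi$ is a holomorphic fiber bundle by \cite{FG}. Its structure group $\mathrm{Aut}(F)$ is a complex Lie group, and its base $B\cong D\times\CC^k$ is Stein and contractible. By Grauert's Oka principle \cite{Gr2} the bundle is trivial.

We argue by induction on $\dim X$, the case of a point being clear. After dividing by the kernel, which is compact, we may assume that the action is effective.

{\it Suppose that the center of $G$ contains no circle.} Take $S$ from Lemma \ref{sub} and $F\subset X$ from Prop.\ \ref{tower}, with trivial normal bundle $\nu$. Each $\zeta\in\mathfrak s$ defines a holomorphic, hence constant, section of $\nu$. If this section is zero, the flow of $\zeta$ preserves $F$. The stabilizer of $F$ in $S$ is compact, hence trivial, so $\zeta=0$. Counting dimensions, we get real linear isomorphisms
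\[\mathfrak s\cong H^0(F,\nu)\cong\nu_x\qquad(x\in F).\]
Thus $S\times F\to X$ is a local diffeomorphism. It is proper and a homotopy equivalence, so it is a diffeomorphism. Let $\pi:X\to S$ be the projection.

Give $S$ the left-invariant almost complex structure defined by $H^0(F,\nu)$. Then $d\pi$ is complex linear along $F$, and by equivariance everywhere. The structure is integrable, because $\pi$ identifies it locally with that of a complex transversal to the fibers. With $f=\dim_\CC F$, the fiber integral $\pi_*\omega^{f+1}$ is an invariant K\"ahler form on $S$. Hence $S\cong D\times\CC^k$.

In particular, the fibers of $\pi$ are the maximal compact connected analytic subsets of $X$, so $G$ permutes them. Thus $G$ acts transitively on the base, preserving its K\"ahler form. The stabilizer of a point is compact with contractible quotient, so it is a maximal compact subgroup.

{\it Suppose that the center of $G$ contains a circle $T$}, with generator $\tau$ and Hamiltonian $h$. For $\zeta\in\mathfrak g$, the function $dh(\zeta)=-d\mu^\zeta(\tau)$ is constant and has mean zero on a $T$-orbit. So $h$ is $G$-invariant. It is a Morse--Bott function whose critical set is the fixed set $X^T$, and its negative normal bundles are complex.

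We repeat an argument of T.~Frankel \cite{TF} on a slice $N$. Since $T$ acts trivially on $G/K$, the function $h|_N$ is Morse--Bott with critical set $N^T$ and the same even indices. The sum of the real Betti numbers of $N^T$ is at most that of $N$, as for any circle action. The Morse inequalities give the reverse bound, so $h|_N$ is perfect. It follows that $h$ has exactly one critical component $X_1$ of index zero, and that $H^1(X_1,\RR)=0$. As $X_1$ is an invariant complex submanifold of smaller dimension, there is an equivariant holomorphic map $\pi_1:X_1\to B=G/K$, where $B\cong D\times\CC^k$.

Let $h_i$ be the finitely many critical values of $h$. By cocompactness, $|\nabla h|^2\ge C^{-1}\min_i|h-h_i|$ on $X$. Hence all gradient lines have length at most $C$, and they converge. Let $X^\circ$ be the open set of points whose downward gradient line ends in $X_1$, and let $p:X^\circ\to X_1$ be the limit map.

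The gradient $J\tau$ has a holomorphic flow commuting with $G$, and this flow is linear in suitable holomorphic coordinates near each fixed point. So $p$ is holomorphic and equivariant. Moreover, $X\setminus X^\circ$ is a countable union of complex submanifolds of positive codimension. Since $\dist(x,p(x))\le C$, the map $\pi_1\circ p$ sends bounded sets into compact subsets of $D\times\CC^k$. A closed set of Hausdorff codimension two is removable for locally bounded holomorphic functions \cite{Sh}. Thus $\pi_1\circ p$ extends to a holomorphic map $X\to B$, which is equivariant by continuity. \qed

\subsection{Bergman representations and bounded domains}

\begin{proof}[Proof of Corollary \ref{rep}] By homogeneity and Grauert's direct image theorem, $\pi_*\mathcal E$ is the holomorphic bundle $G\times_KH^0(F,\mathcal E)$. Integration over the fibers gives it an invariant Hermitian metric, and Fubini's theorem identifies the two Bergman spaces.

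We finish as in \cite{Ko}. A bounded operator on this space is determined by the values of its kernel on the diagonal. If it commutes with $G$, it is therefore determined by the value at one point. So the commutant of the representation is finite-dimensional.\end{proof}

\begin{proof}[Proof of Corollary \ref{dom}] The identity component $G$ of the automorphism group acts properly and preserves the Bergman form $\omega=dd^c\log k$. For $\zeta\in\mathfrak g$, the function $\zeta\log k$ is the real part of a holomorphic function on the domain, namely a multiple of the divergence of $\zeta$. By Cartan's formula $\omega(\zeta,\cdot)$ is exact, so the action is Hamiltonian.

A central element $\tau\in\mathfrak g$ has bounded length, so $\tau$ and $J\tau$ generate a holomorphic action of $\CC$. By Liouville's theorem $\tau=0$. Thus Lemma \ref{sub} and Prop.\ \ref{tower} apply. Since $\omega$ is exact, $F$ is a point. So the orbits of $S$ are open, and $S$ is transitive.\end{proof}

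\section{Strongly pseudoconvex $G$-bundles}

Let $G$ and $M$ be as in Theorem \ref{stein}. Fix an invariant defining function $\rho$ which is strictly plurisubharmonic near $bM$. Call a closed invariant subspace $V\subset L^2\OO(M)$ {\it cofinite} if its orthogonal complement in $L^2\OO(M)$ has finite $G$-dimension. Let $Z(V)$ be the invariant analytic set of points at which the differentials of the members of $V$ fail to span the cotangent space.

\subsection{Behavior near the boundary} As in \cite{P2}, we exploit the fact that concentrated functions on $G$ generate subspaces of large $G$-dimension.

\begin{lemma}\label{collar} If $V$ is cofinite, then $Z(V)$ is at a positive distance from $bM$.\end{lemma}
\begin{proof} Let $\Delta=\dbar^*\dbar$ on functions, and let $L$ be its spectral subspace for $[0,1]$. The operator $\dbar$ maps $L\ominus L^2\OO(M)$ injectively into the corresponding spectral subspace of $(0,1)$-forms. By Sect.\ \ref{gdim}, $d=\dim_G(L\ominus V)$ is finite.

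Let $x\in Z(V)$, and suppose that $t=\dist(x,bM)$ is small. Choose a unit $(1,0)$-vector $e$ at $x$ with $\partial u(e)=0$ for all $u\in V$. For smooth $u$ define a function on $G$ by $Ru(g)=\partial u(g_*e)$. Interior elliptic estimates on the balls of radius $t/2$ about the points $gx$ give
\begin{equation}\label{ell}\|Ru\|_2+\|Ru\|_\infty\le Ct^{-m}\sum_{j=0}^{n+1}\|\Delta^ju\|_{L^2(M)}.\end{equation}
Here $\Delta$ is applied as a differential operator, and $C,m$ do not depend on $x$ or $e$. So $R:L\to L^2(G)$ is bounded and equivariant, and it vanishes on $V$. By \eqref{unc},
\begin{equation}\label{flat}\|Ru\|_\infty\le\sqrt d\,\|Ru\|_2\qquad(u\in L).\end{equation}

Take coordinates $z$ on a ball of fixed size about a boundary point nearest to $x$. The Levi polynomial $q$ of $\rho$ at this point satisfies $|q|\le C|z|$, and $\R q\le-C^{-1}|z|^2$ on $\bar M$. Put
\[f=\kappa\,\ell\,e^{q/t},\]
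where $\kappa$ is a cutoff equal to $1$ near $z=0$, and $\ell$ is an affine function with bounded coefficients such that $\ell(x)=0$ and $\partial\ell(e)=1$. By cocompactness, all these choices can be made uniformly in $x$ and $e$.

We have $\|Rf\|_\infty\ge|e^{q(x)/t}|\ge C^{-1}$. Outside $\{|z|\le t^{1/3}\}$, the differential of $f$ is $O(t^\infty)$. The set of $g$ which move $x$ into this ball has Haar measure $O(t^{1/3})$, because the action is free and proper and $\dim G>0$. As $Rf$ is supported in a set of bounded measure, it follows that $\|Rf\|_2=o(\|Rf\|_\infty)$ as $t\to0$.

The form $\dbar f$ and its derivatives are $O(t^\infty)$. Let $u$ be the orthogonal projection of $f$ to $L$. By the spectral theorem, $\|f-u\|\le\|\dbar f\|$ and $\|\Delta^ju\|\le\|\dbar f\|$ for $j\ge1$. Applying \eqref{ell} to $f-u$, we see that $R(f-u)$ is $O(t^\infty)$ in both norms. Hence $u$ violates \eqref{flat} when $t$ is small enough.\end{proof}

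\subsection{Absence of base points}

\begin{prop}\label{base} The members of a cofinite subspace $V$ have no common zero.\end{prop}
\begin{proof} Suppose that the set $Z$ of common zeros is not empty. It is a union of orbits of positive dimension, so $Z\subset Z(V)$. By Lemma \ref{collar}, $Z/G$ is compact.

Let $\hat M\to M$ be the canonical principalization of the coherent ideal generated by $V$, \cite{W}. The manifold $\hat M$ is smooth and the action lifts to it, remaining free and proper. The preimage $E$ of $Z$ is a hypersurface with $E/G$ compact. Near each point of $\hat M$, the lifted ideal is generated by a single $u_0\in V$. The functionals $u\mapsto(u/u_0)(x)$ define an equivariant holomorphic map $\Theta:\hat M\to\mathbb P(V^*)$. For an orthonormal basis $(e_j)$ of $V$, the pullback of the Fubini--Study form is the smooth invariant form
\[\beta=dd^c\log\sum_j|e_j/u_0|^2\ge0.\]
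We will show that $\beta^{n-1}$ both does and does not vanish identically on $E$.

The matrix coefficients of $V\subset L^2(M)$ tend to zero at infinity in $G$, uniformly for vectors in a compact set. As $E/G$ is compact, the fibers of $\Theta|_E$ are compact. Let $Q$ be one of them, and choose $u_0\in V$ generating the ideal along $Q$. Near $Q$, this fiber is cut out by $u_0$ and finitely many quotients $u_1/u_0,\dots,u_r/u_0$, with $u_i\in V$. Since $Z(V)\ne M$, we may enlarge the list so that
\[\Psi=(u_0,u_1/u_0,\dots,u_r/u_0)\]
has generic rank $n$.

The fiber $\Psi^{-1}(0)=Q$ is compact, so $\Psi$ maps some neighborhood $U$ of $Q$ properly into a ball. By Remmert's theorem, $\Psi(U)$ is analytic of pure dimension $n$. Its intersection with the first coordinate hyperplane is $\Psi(E\cap U)$, which thus has dimension at least $n-1$. Hence $\Theta|_E$ is an immersion at some regular point of $E$, and $\beta^{n-1}>0$ on $E$ near that point.

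Next, off $E$ we have $\beta=d\alpha$ with the invariant form $\alpha=d^c\log\sum|e_j|^2$. For $\xi\in\mathfrak g$, the function $\xi u_0/u_0$ is holomorphic, because the ideal is invariant. So $\alpha(\xi)$ extends smoothly across $E$. Choose a connection on $\hat M\to\hat M/G$, and let $\alpha_1$ be the $1$-form which vanishes on horizontal vectors and agrees with $\alpha$ on vertical ones. It is smooth and invariant on all of $\hat M$.

The closed form $\gamma=\beta-d\alpha_1$ equals $d(\alpha-\alpha_1)$ off $E$, so it is pulled back from $\hat M/G$. Since $\dim G>0$, the form $\gamma^{n-1}$ vanishes on the regular part of $E$. Consequently $\beta^{n-1}=d\alpha_2$ on $E$, for a smooth invariant form $\alpha_2$ on $\hat M$.

Choose $\kappa\ge0$ in $C_c^\infty(\hat M)$ with $\int_Gg^*\kappa\,dg=1$ near $E$. By Stokes' formula on analytic sets,
\begin{align*}\int_E\kappa\,\beta^{n-1}&=-\int_Ed\kappa\wedge\alpha_2=-\int_G\int_E(g^*\kappa)\,d\kappa\wedge\alpha_2\;dg\\
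&=-\int_E\kappa\;d\Big(\int_G(g^{-1})^*\kappa\,dg\Big)\wedge\alpha_2=0.\end{align*}
The last step uses unimodularity. As $\beta^{n-1}$ is nonnegative and invariant, it vanishes on $E$, a contradiction.\end{proof}

\subsection{Proof of Theorem \ref{stein}} Suppose that $Z(L^2\OO(M))$ is not empty. Passing repeatedly to singular loci, we find in it a nonempty, closed, invariant complex submanifold $Z_0$. By Lemma \ref{collar}, $Z_0/G$ is compact. Hence the restriction map $L^2\OO(M)\to L^2\OO(Z_0)$ is bounded, and its target has finite $G$-dimension by Sect.\ \ref{gdim}. The kernel is a cofinite subspace with common zeros, contrary to Prop.\ \ref{base}. So $L^2\OO(M)$ gives local coordinates everywhere.

It follows that the Bergman kernel on the diagonal, $k=\sum|e_j|^2$, is an invariant strictly plurisubharmonic function. Choose $\epsilon>0$ so that $\rho$ is strictly plurisubharmonic on $\{-3\epsilon\le\rho\le0\}$. Let $\theta_1$ be smooth and convex, zero on $(-\infty,-3\epsilon]$ and with $\theta_1'>0$ elsewhere. Let $\theta_2$ be a cutoff equal to $1$ on $(-\infty,-2\epsilon]$ and to $0$ on $[-\epsilon,\infty)$. For small $\delta>0$, the invariant function
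\[\varphi=\theta_1(\rho)+\delta\,\theta_2(\rho)\,k\]
is smooth and uniformly strictly plurisubharmonic on $\bar M$.

Finally, take $\kappa\ge0$ in $C_c^\infty(\bar M)$ with $\int_G\kappa(g^{-1}x)\,dg\equiv1$, fix $x_0\in M$, and put
\[\psi(x)=\int_G\kappa(g^{-1}x)\dist(x_0,gx_0)\,dg.\]
This function differs from $\dist(x_0,\cdot)$ by a bounded amount, and its first and second derivatives are bounded. For large $C$, the function $\psi-\log(-\rho)+C\varphi$ is a strictly plurisubharmonic exhaustion of $M$. By \cite{Gr1}, $M$ is Stein. \qed

\section{The tube over the complement of a cusp}\label{ex}

We now show that unimodularity cannot be dropped from Theorem \ref{stein}, by a variant of the example in \cite{GHS}. The nonunimodular group $G=\RR^2\rtimes\RR_+$ acts on $\CC^2\setminus\RR^2$ by
\[(z_1,z_2)\longmapsto(tz_1+a_1,\;t^2z_2+a_2).\]
The action is free and proper, and the quotient is a circle. Let
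\[\Omega=\RR^2\setminus\{y_1\ge0,\ |y_2|\le y_1^2\},\qquad M=\RR^2+i\Omega.\]
The boundary of $M$ in $\CC^2\setminus\RR^2$ is the tube over the two arcs $y_2=\pm y_1^2$, $y_1>0$. Near these arcs, $\Omega$ is given by $y_2>y_1^2$ and $y_2<-y_1^2$ respectively, so it is locally strictly convex. Hence $M$ is a strongly pseudoconvex $G$-bundle.

On the other hand, $\Omega$ is connected and its convex hull is $\RR^2$. By Bochner's tube theorem, every holomorphic function on $M$ extends to $\CC^2$. So no boundary point is singular for any holomorphic function, and $M$ is not holomorphically convex.

Other hypotheses of our theorems are also needed. The ball blown up at the origin is not Stein, although the trivial group acts freely on it and the circle acts properly. Dilations act properly and cocompactly on the simply connected manifold $\CC^2\setminus\{0\}$, which is not holomorphically convex. So the K\"ahler metric in Theorem \ref{main} must be invariant. A generic quotient $\CC^2/\mathbb Z^3$ has a proper cocompact action of $\RR$ by flat isometries and no nonconstant holomorphic functions. So the condition on $H^1$ cannot simply be omitted.

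One question remains open between our two theorems. If $G$ is connected but not unimodular, is every strongly pseudoconvex $G$-bundle with an invariant K\"ahler metric holomorphically convex?

\end{document}
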